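\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}
\calclayout
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Card}{Card}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[The landscape law with optimal energy constants]{The landscape law with optimal energy constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be the integrated density of states of $L=-\Delta+V$, $V\geq 0$, on a $d$-dimensional torus, and let $N_u$ be the David--Filoche--Mayboroda counting function of the landscape $u=L^{-1}1$. We prove that $N_u(\mu/(C_0d))\leq N(\mu)\leq N_u(\mu)$ for all $\mu>0$, with an absolute constant $C_0$. The upper bound is optimal, and so is the order $1/d$ in the lower bound. We also determine the best dilation of the energy in the lower bound when a prefactor is allowed. For $d\geq3$, the Weyl formula with the effective potential $1/u$ bounds $N$ on both sides with the optimal dilations. In particular, the Cwikel--Lieb--Rozenblum inequality holds with $1/u$ in place of $V$, at the same energy.
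\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The integrated density of states of a Schr\"odinger operator $L=-\Delta+V$ can be estimated, at all energies, from the solution of the single equation $Lu=1$. This is the landscape law of David, Filoche, and Mayboroda \cite{DFM}. It compares the number of eigenvalues below $\mu$ with a count of the wells of $1/u$ at a {\it multiple} of $\mu$. The value of that multiple matters. Near a spectral edge the density of states can be exponentially small, or zero, and a dilation of the energy then changes it by an unbounded factor. The purpose of this paper is to find the optimal dilations.

Let us fix the setting. Let $\Omega=(\RR/R_0\ZZ)^d$, with $d\geq1$ and $R_0>0$, and let $V\geq0$ be a bounded measurable function on $\Omega$ which is not almost everywhere zero. The eigenvalues of $L$, repeated according to multiplicity, are $0<\lambda_1\leq\lambda_2\leq\dots$, and we write
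\[
n(\mu):=\Card\{j:\ \lambda_j\leq\mu\},\qquad N(\mu):=\frac{n(\mu)}{|\Omega|}.
\]
The {\it localization landscape}, introduced by Filoche and Mayboroda \cite{FM}, is the solution $u>0$ of $Lu=1$. Its reciprocal acts as an effective potential \cite{ADFJM1,ADFJM2}. In particular, it was proposed in \cite{ADFJM1}, on numerical grounds, that $N(\mu)$ is well approximated by the Weyl formula for $W=1/u$,
\begin{equation}\label{NW}
N_W(\mu):=\frac{1}{(2\pi)^d|\Omega|}\iint_{|\xi|^2+\frac1{u(x)}<\mu}dx\,d\xi
=\frac{\alpha_d}{(2\pi)^d|\Omega|}\int_\Omega\Bigl(\mu-\frac1u\Bigr)_+^{d/2}dx,
\end{equation}
where $\alpha_d$ is the volume of the unit ball. One cannot expect a near identity in general; see \cite{CT}.

The rigorous result of \cite{DFM} counts cubes, in the spirit of Fefferman and Phong \cite{F}. Divide $\Omega$ into a grid of closed cubes of sidelength
\[
\ell(\mu):=R_0\big/\max\{1,\lfloor R_0\sqrt\mu\rfloor\},
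\]
let $\F(\mu)$ be the family of those cubes $Q$ for which $\min_Q 1/u\leq\mu$, and set
\begin{equation}\label{Nu}
N_u(\mu):=\frac{\Card\F(\mu)}{|\Omega|}.
\end{equation}
When $R_0\sqrt\mu\geq1$ we have $\mu^{-1/2}\leq\ell(\mu)<2\mu^{-1/2}$, and \eqref{Nu} is exactly the definition in \cite{DFM}. Otherwise the grid consists of $\Omega$ alone. The landscape law states that, with dimensional constants,
\begin{equation}\label{old}
C_1\alpha^dN_u(C_2\alpha^{d+2}\mu)-C_3N_u(C_2\alpha^{d+4}\mu)\leq N(\mu)\leq N_u(C_4\mu)
\end{equation}
for $0<\alpha<2^{-4}$. The negative term is removed in \cite{DFM} when $u^2$ satisfies a doubling condition, and in expectation for Anderson-type potentials. The constants then depend on these additional data.

Versions of \eqref{old} have since been proved on lattices \cite{AFMWZ} and on graphs \cite{SWZ}, and related bounds for magnetic operators are in \cite{P}. Bachmann, Froese, and Schraven \cite{BFS1} replaced the count of cubes by the volume of a sublevel set of $1/u$, for potentials on $\RR^d$ satisfying Kato-type and doubling conditions, and derived two-sided Lieb--Thirring bounds in \cite{BFS2}. In these counting estimates the energy is dilated on both sides. The question of the optimal constants was raised in \cite{DM+} and studied there numerically for tight-binding Anderson models, where the graph of $N_u$ was observed to lie above that of $N$.

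Our first theorem shows that in the continuum this happens for every potential.

\begin{theorem}[The landscape law at the same energy]\label{t1}
For every $d$, $R_0$, and $V$ as above, and every $\mu>0$,
\begin{equation}\label{main}
N_u\Bigl(\frac{\mu}{C_0\,d}\Bigr)\leq N(\mu)\leq N_u(\mu),
\end{equation}
where $C_0$ is an absolute constant. One can take $C_0=10^7$.
\end{theorem}

Thus \eqref{old} is improved on both sides.
\begin{itemize}
\item The upper bound holds with $C_4=1$ in every dimension. No smaller value is possible, even at the cost of a prefactor.
\item The lower bound has no negative term, no prefactor, and no additional hypothesis, and its dilation has the optimal order in $d$.
\end{itemize}

To describe the best dilation in the lower bound, let
\[
\Lambda_d:=\sup\,\bigl(\lambda_1\max_\Omega u\bigr),
\]
where the supremum is over all $R_0$ and $V$. This is the best constant in the classical comparison of the torsion function with the first eigenvalue; see \cite{BC,V}. By results of Vogt,
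\begin{equation}\label{vogt}
\max\Bigl\{1,\frac d8\Bigr\}\leq\Lambda_d\leq\frac d8+0.61\sqrt d+1 .
\end{equation}
The upper bound is \cite[Theorem 1.5]{V}, applied to the periodic extension of $V$ to $\RR^d$. The lower bound comes from constant potentials and from the Dirichlet Laplacian in a ball; see \cite[Lemma 1.4]{V} and \eqref{dirLam} below. The constant $\Lambda_d$ involves the first eigenvalue only, but it governs the whole spectrum.

\begin{theorem}[The optimal dilations]\label{t2}
There is $c_d>0$, depending only on $d$, such that
\begin{equation}\label{low}
N(\mu)\geq\frac{c_d}{\log^d(2/\eps)}\;N_u\Bigl(\frac{\mu}{(1+\eps)\Lambda_d}\Bigr)
\end{equation}
for all $\mu>0$ and $0<\eps\leq1$. Conversely, let $0<a<1$ and $0<\Lambda<\Lambda_d$. Then neither of the inequalities
\begin{equation}\label{false}
N(\mu)\leq C\bigl(N_u(a\mu)+|\Omega|^{-1}\bigr),\qquad N_u(\mu/\Lambda)\leq C\,N(\mu)
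\end{equation}
holds with $C$ independent of $V$, $R_0$, and $\mu$. They also fail with $N_W$ in place of $N_u$.
\end{theorem}

For the Weyl formula \eqref{NW} we reach both endpoints. The upper bound follows from a direct comparison of $L$ with a Schr\"odinger operator built on the effective potential.

\begin{theorem}[The effective Weyl law]\label{t3}
Let $\mu>0$. In every dimension, the operator
\begin{equation}\label{eff}
-\frac1{800}\,\Delta+\min\Bigl\{\frac1u,\,\mu\Bigr\}
\end{equation}
on $\Omega$ has at least $n(\mu)$ eigenvalues in $(-\infty,\mu]$. Moreover, with positive constants depending only on $d$,
\begin{equation}\label{weyl}
c_d\,N_W\Bigl(\frac\mu{\Lambda_d}\Bigr)\leq N(\mu)\leq C_d\,N_W(\mu)+\frac1{|\Omega|},
\end{equation}
where the first inequality holds for $d\geq1$ and the second for $d\geq3$. The second inequality is false for $d=1,2$.
\end{theorem}

The term $1/|\Omega|$ is needed for $V\equiv\mu$. It disappears under Dirichlet conditions and on $\RR^d$. Let $D\subset\RR^d$ be any open set and let $0\leq V\in L^1_{\rm loc}(D)$. Define $-\Delta+V$ by its quadratic form on $W^{1,2}_0(D)\cap L^2(V\,dx)$, and let $n_D(\mu)$ be the rank of its spectral projection onto $(-\infty,\mu)$. Let $u_D$, with values in $[0,\infty]$, be the increasing limit of the Dirichlet landscapes of smooth open sets $D'\Subset D$ exhausting $D$.

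\begin{corollary}\label{cor}
For every $\mu>0$, with positive constants depending only on $d$,
\[
c_d\int_D\Bigl(\mu-\frac{\Lambda_d}{u_D}\Bigr)_+^{d/2}dx\leq n_D(\mu)\leq C_d\int_D\Bigl(\mu-\frac1{u_D}\Bigr)_+^{d/2}dx,
\]
where the first inequality holds for $d\geq1$ and the second for $d\geq3$.
\end{corollary}

We make no claim of optimality for the numbers $10^7$ and $800$, or for the prefactors $c_d$ and $C_d$. We also do not know whether the logarithm in \eqref{low} can be removed, that is, whether the endpoint $\Lambda_d$ is attained for $N_u$ as it is for $N_W$.

Let us describe the method. The proof of the upper bound in \cite{DFM} splits the energy into two parts. One pays for the Poincar\'e inequality on the counted cubes and the other produces the potential $1/u$. Any such splitting forces $C_4>1$. We keep the idea of imposing one linear condition per cube, but replace $u$ by the solution $h$ of an obstacle problem which caps the landscape at height $1/\mu$. In the ground state representation based on $h$, the negative part of $L-\mu$ is carried by the contact set. We estimate it by duality, using a vector field which is harmonic off that set. This is how we control $\nabla h$ with constants independent of $V$ and $d$. The contact set gives the lower bounds as well: it carries a definite density of eigenfunctions, and its measure controls $u-h$ elsewhere.

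\section{Main estimates: the capped landscape and its contact set}\label{S2}

All functions are real. Integrals are over $\Omega$ unless indicated otherwise, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $\E(f)=\int|\nabla f|^2+Vf^2$. Eigenfunctions, and functions $f$ with $Lf\in L^\infty$, belong to $W^{2,p}$ for all $p<\infty$ and hence to $C^1$.

We shall use two invariances. First, replacing $V$ by $a^{-1}V(\cdot/\sqrt a)$, $R_0$ by $\sqrt aR_0$, and $\mu$ by $\mu/a$ preserves $n(\mu)$, $\Card\F(\mu)$, and $\int(\mu-1/u)_+^{d/2}$. So we may normalize $\mu$ as we please. Second, repeating $V$ periodically on a torus of side $kR_0$, with $k$ an integer, changes neither $u$ nor $\lambda_1$, since the ground state remains a positive eigenfunction.

The first lemma is the classical construction of the solution of an obstacle problem by penalization (see \cite[Chapter IV]{KS}).

\begin{lemma}\label{lcap}
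For every $K>0$ there are $h\in\bigcap_{p<\infty}W^{2,p}(\Omega)$ and $b\in L^\infty(\Omega)$ such that, with $S:=\{h=K\}$,
\begin{equation}\label{cap}
0<h\leq\min\{u,K\},\qquad Lh=1-b,\qquad 0\leq b\leq\one_S .
\end{equation}
The function $v:=u-h\geq0$ satisfies
\begin{equation}\label{vint}
Lv=b,\qquad\int_{\Omega\setminus S}v\leq K|S| .
\end{equation}
\end{lemma}

We call $h$ the landscape {\it capped at height $K$}, and $S$ its {\it contact set}. Note that $S\subset\{u\geq K\}$.

\begin{proof}
For $0<\tau<K/2$ let $\beta_\tau(s)=\tau^{-1}(s-K+\tau)_+$. Minimizing a coercive convex functional, we obtain $h_\tau\in W^{1,2}(\Omega)$ with $Lh_\tau+\beta_\tau(h_\tau)=1$. Since $\beta_\tau>1$ on $(K,\infty)$, testing with $(h_\tau-K)_+$ gives $h_\tau\leq K$. Hence $b_\tau:=\beta_\tau(h_\tau)$ takes values in $[0,1]$. Let $c=\min\{K/2,1/\|V\|_\infty\}$. On $\{h_\tau<c\}$ we have $b_\tau=0$ and $Vh_\tau<1$, so testing with $(c-h_\tau)_+$ gives $h_\tau\geq c$.

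The functions $h_\tau=L^{-1}(1-b_\tau)$ are bounded in each $W^{2,p}$. Along a sequence $\tau\to0$ we have $h_\tau\to h$ in $C^1$ and $b_\tau\to b$ weakly-$*$ in $L^\infty$. Then $c\leq h\leq K$, $0\leq b\leq 1$, and $Lh=1-b$. On each compact subset of $\{h<K\}$ the functions $b_\tau$ eventually vanish, so $b\leq\one_S$. Since $L^{-1}$ preserves positivity, $v=L^{-1}b\geq0$. Finally,
\[
\int_{\Omega\setminus S}v\leq\int v(1-b)=\int v\,Lh=\int h\,b\leq K|S|. \qedhere
\]
\end{proof}

For the upper bounds we take $\mu=1$ and cap the landscape at height $K=1+\delta$, with $\delta\geq0$. Theorem~\ref{t1} uses $\delta=0$ and Theorem~\ref{t3} uses $\delta=1/30$. Set
\begin{gather*}
\J(g):=\int h^2|\nabla g|^2+h(1-h)_+\,g^2,\\
\omega:=h(h-1)_++hb,\qquad M(g):=\int\omega g^2 .
\end{gather*}
The weight $\omega$ vanishes on $\{h<1\}$. Testing $Lh=1-b$ with $hg^2$ gives the ground state representation (compare \cite[Lemma 4.1]{ADFJM2})
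\[
\E(hg)-\|hg\|^2=\int h^2|\nabla g|^2+h(1-b-h)g^2=\J(g)-M(g).
\]
Let $H\subset C^1(\Omega)$ be the space of functions $g$ such that $hg$ is a linear combination of eigenfunctions with eigenvalues at most $1$. Thus $\dim H=n(1)$. Unless $V\equiv1$,
\begin{equation}\label{JM}
\J(g)\leq M(g)\quad\mbox{and}\quad M(g)>0\qquad\mbox{for all }g\in H\setminus\{0\}.
\end{equation}
The first inequality is clear. If $M(g)=0$, then $\J(g)=0$, so $g$ is a nonzero constant, $h\geq1$, and $\omega=0$. This means that $h\equiv1$, $b=0$, and $V=Lh=1$. When $V\equiv1$ we have $u\equiv1$ and $n(1)=1$, and all our upper bounds are trivial. We exclude this case when proving them.

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lkey}
Let $h$ be the landscape capped at height $1+\delta$. Let $\varphi\in L^\infty(\Omega)$ have mean zero and vanish almost everywhere on $\{h<1\}$, and let $\Phi$ be the solution of $-\Delta\Phi=\varphi$ with mean zero. Then for every $g\in C^1(\Omega)$,
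\begin{align}
\Bigl(\int\varphi g\Bigr)^2&\leq\frac{64}{9}\,\J(g)\,\|\nabla\Phi\|^2&&\mbox{if }\delta=0,\label{key0}\\
\Bigl(\int\varphi g\Bigr)^2&\leq\J(g)\,\bigl(13\|\nabla\Phi\|^2+12\delta\|\varphi\|^2\bigr)&&\mbox{if }\delta>0.\label{key1}
\end{align}
\end{lemma}

\begin{proof}
Put $X=\nabla\Phi$. Then $X\in W^{1,p}$ for all $p<\infty$, $\|\nabla X\|=\|\varphi\|$, and $X$ is harmonic in the open set $\{h<1\}$. Let $\psi(s)=3s^2-2s^3$ for $0\leq s\leq1$ and $\psi(s)=1$ for $s\geq1$, so that $\psi'(s)=6s(1-s)_+$. Since $\varphi\,\psi(h)=\varphi$,
\[
\int\varphi g=\int X\cdot\nabla\bigl(\psi(h)g\bigr)=\int\psi(h)\,X\cdot\nabla g+\int\psi'(h)\,g\,X\cdot\nabla h .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\Bigl(\int\varphi g\Bigr)^2\leq\J(g)\Bigl(\int\frac{\psi(h)^2}{h^2}|X|^2+I\Bigr),\qquad I:=\int6\psi'(h)|\nabla h|^2|X|^2 .
\end{equation}

To estimate $I$, let $\eta=6\psi$ on $[0,1]$. If $\delta>0$, let also $\eta(s)=12\delta/(1+2\delta-s)$ on $[1,1+\delta]$; on this interval $\eta'=\eta^2/(12\delta)$ and $6\leq\eta\leq12$. The function $\eta$ is Lipschitz and nonnegative. We test the inequality $-\Delta h=1-b-Vh\leq1$ with $\eta(h)|X|^2$ and get
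\begin{equation}\label{cacc}
\int\Bigl(\eta'(h)|\nabla h|^2|X|^2+\eta(h)\nabla h\cdot\nabla|X|^2\Bigr)\leq\int\eta(h)|X|^2 .
\end{equation}
The set $\{h=1\}$ does not contribute to the left-hand side, since $\nabla h=0$ almost everywhere on it.

The set $\{h<1\}$ contributes at least $I$. Indeed, for $0<\tau<1$ the function $z_\tau=\int_{\min\{h,\tau\}}^\tau\eta(s)\,ds$ is Lipschitz and has compact support in $\{h<1\}$, where $|X|^2$ is smooth and subharmonic. Hence
\[
\int_{\{h<\tau\}}\eta(h)\nabla h\cdot\nabla|X|^2=-\int\nabla z_\tau\cdot\nabla|X|^2=\int_{\{h<1\}} z_\tau\,\Delta|X|^2\geq0,
\]
and we let $\tau\to1$.

On $\{h>1\}$, which is empty when $\delta=0$, the integrand is at least
\[
\frac{\eta(h)^2}{12\delta}|\nabla h|^2|X|^2-2\eta(h)|\nabla h|\,|X|\,|\nabla X|\geq-12\delta|\nabla X|^2 .
\]
Therefore $I\leq\int\eta(h)|X|^2+12\delta\|\varphi\|^2$.

In view of \eqref{CS}, it remains to bound $\psi(s)^2/s^2+\eta(s)$. For $1\leq s\leq1+\delta$ it is at most $13$. For $s=1-t$ with $0\leq t<1$ it equals
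\begin{align*}
(1+t-2t^2)^2+6(1-3t^2+2t^3)&=7+2t-21t^2+8t^3+4t^4\\
&\leq7+2t-9t^2\leq\frac{64}9 . \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]\

\step{Step I: the upper bound.}
Normalize $\mu=1$ and cap the landscape at height $1$, so that $\omega=b$. Every cube of the grid that meets $S$ belongs to $\F(1)$. If $n(1)\geq1$, then $S\neq\emptyset$ by \eqref{JM}, and so $\Card\F(1)\geq1$. We may therefore assume that $n(1)\geq2$. Comparison with $-\Delta$ gives $1\geq\lambda_2\geq(2\pi/R_0)^2$. Hence $\lfloor R_0\rfloor\geq6$, and the sidelength $\ell=\ell(1)$ is less than $7/6$.

Suppose that $n(1)>\Card\F(1)$. Then there is $g\in H\setminus\{0\}$ such that $\varphi=bg$ has mean zero on each cube of $\F(1)$. On the other cubes $\varphi$ vanishes. Let $\Phi$ be as in Lemma~\ref{lkey} and let $\Phi_Q$ be its average on $Q$. The first nonzero Neumann eigenvalue of a cube is $(\pi/\ell)^2$ in every dimension, so
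\[
\|\nabla\Phi\|^2=\int\varphi\,\Phi=\sum_Q\int_Q\varphi\,(\Phi-\Phi_Q)\leq\frac\ell\pi\,\|\varphi\|\,\|\nabla\Phi\| .
\]
Also $\|\varphi\|^2\leq M(g)$, because $0\leq b\leq1$. Now \eqref{key0} and \eqref{JM} give
\[
M(g)=\int\varphi g\leq\frac83\,\J(g)^{1/2}\,\frac\ell\pi\,M(g)^{1/2}\leq\frac{28}{9\pi}\,M(g).
\]
Since $9\pi>28$ and $M(g)>0$, this is a contradiction.

\step{Step II: from the cubes to the contact set.}
For the lower bound we normalize $\mu=C_0d$ and show that $\Card\F(1)\leq n(C_0d)$. It suffices to treat $R_0\geq2$. Indeed, if $R_0<2$ there is only one cube, and we have to show that $\max u\geq1$ implies $\lambda_1\leq C_0d$. This follows from the case of a large torus by periodic repetition. So let $R_0\geq2$, in which case $1\leq\ell(1)<3/2$.

Cap the landscape at height $K=1/2$. We claim that
\begin{equation}\label{cubesS}
\Card\F(1)\leq27^d|S| .
\end{equation}
Let $G_t=e^{t\Delta}$. Since $-\Delta v\leq b$,
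\begin{equation}\label{duh}
v-G_tv\leq\int_0^tG_sb\,ds\leq t .
\end{equation}
Each $Q\in\F(1)$ contains a point $x$ with $v(x)\geq1/2$, and there $G_{1/4}v(x)\geq1/4$. Regard $v$ as a periodic function on $\RR^d$. For $y\in Q$ and $z\in\RR^d$,
\[
\tfrac14|y-z|^2\leq|x-z|^2+\tfrac13|x-y|^2\leq|x-z|^2+\tfrac34d .
\]
Comparing the Gaussian kernels at times $1$ and $1/4$, we find that
\[
G_1v(y)\geq(2e^{3/4})^{-d}\,G_{1/4}v(x)\geq\tfrac14(2e^{3/4})^{-d}\qquad\mbox{for }y\in Q.
\]
On the other hand, $G_1v-v$ has mean zero, so \eqref{duh} gives $\int(G_1v-v)_+=\int(v-G_1v)_+\leq\int b\leq|S|$. Together with \eqref{vint}, this yields $\int_{\Omega\setminus S}G_1v\leq\frac32|S|$. If $U$ is the union of the cubes of $\F(1)$, we conclude that
\[
\Card\F(1)\leq|U|\leq|S|+6\,(2e^{3/4})^d|S|\leq27^d|S| .
\]

\step{Step III: from the contact set to the eigenvalues.}
Let $p_t(x,y)$ be the heat kernel of $L$. It is continuous, nonnegative, and bounded by the free heat kernel of the torus. We use two familiar ideas: little heat is lost from a maximum point (compare \cite{RaS}), and a lower bound on the mass of the kernel gives one on its diagonal (compare \cite{BD}). Set
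\[
t=4\cdot10^{-7},\qquad\gamma=(16\pi et)^{-1/2}>135 .
\]
Let $x\in S$. From $h=e^{-tL}h+\int_0^te^{-sL}(1-b)\,ds$ and $h\leq h(x)=1/2$ we get
\[
\int p_t(x,y)\,dy\geq1-2t .
\]
Let $B$ be the ball in $\Omega$ with center $x$ and radius $\sqrt{8dt}$. By Chebyshev's inequality, the free kernel has mass at most $1/4$ outside $B$. Since $\alpha_d\leq(2\pi e/d)^{d/2}$, we have $|B|\leq\gamma^{-d}$. Hence
\[
p_{2t}(x,x)=\int p_t(x,y)^2dy\geq\frac{(3/4-2t)^2}{|B|}\geq\frac12\gamma^d .
\]
Comparison of the periodized Gaussian sum with an integral gives
\[
p_t(x,x)\leq\bigl((4\pi t)^{-1/2}+R_0^{-1}\bigr)^d\leq(\pi t)^{-d/2}=(4\sqrt e\,\gamma)^d .
\]
Let $\phi_j$ be orthonormal eigenfunctions of $L$. As $tC_0d=4d$ and $4\sqrt e\,e^{-4}<1/4$, the eigenfunction expansion of $p_{2t}$ shows that
\[
\sum_{\lambda_j\leq C_0d}\phi_j(x)^2\geq p_{2t}(x,x)-e^{-4d}p_t(x,x)\geq\frac14\gamma^d\geq27^d .
\]
Integrating over $S$, we obtain $n(C_0d)\geq27^d|S|$. With \eqref{cubesS}, this completes the proof.
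\end{proof}

\section{The optimal dilations}\label{S3}

We first record how Dirichlet problems arise as limits of periodic ones. Let $D\subset\RR^d$ be a bounded open set with smooth boundary, and let $0\leq V\in L^1(D)$. Denote by $\lambda_k(D)$ and $u_D$ the eigenvalues and the landscape of $-\Delta+V$ in $D$ with Dirichlet conditions. Place $\overline D$ inside a large torus $\Omega$. Let $L_j$ be the operator on $\Omega$ with potential $\min\{V,j\}$ on $D$ and $j$ elsewhere, and let $u_j$ be its landscape. The quadratic forms of $L_j$ increase to the form of the Dirichlet problem. By monotone convergence of forms \cite{S2}, the compactness of the embedding of $W^{1,2}(\Omega)$ in $L^2(\Omega)$, and the maximum principle,
\begin{equation}\label{limit}
\lambda_k(L_j)\uparrow\lambda_k(D)\ \mbox{ for each }k,\qquad u_j\downarrow u_D\one_D\ \mbox{ almost everywhere.}
\end{equation}
In particular,
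\begin{equation}\label{dirLam}
\lambda_1(D)\,\|u_D\|_\infty\leq\Lambda_d .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t2}]
In Steps I--III, constants depend only on $d$. Normalize $\mu=1$ and set
\[
K=(1+\eps/2)\Lambda_d,\qquad K'=(1+\eps)\Lambda_d,\qquad\F=\F(1/K'),\qquad r=A\log(2/\eps),
\]
where $A$ is a large constant. Our goal is
\begin{equation}\label{goal}
\Card\F\leq Cr^d\,n(1).
\end{equation}
We may assume that $\F\neq\emptyset$. Then $\max u\geq K'$, so $\lambda_1\leq\Lambda_d/K'<1$ and $n(1)\geq1$. If $R_0\leq4r$, there are at most $(4r)^d$ cubes in all, and \eqref{goal} holds. So assume that $R_0>4r$. For large $A$, the cubes have sidelength at least $1$ and diameter at most $r$. Cap the landscape at height $K$. The contact set $S$ is not empty, since otherwise $u=h\leq K$.

\step{Step I: each contact point produces an eigenvalue.}
Let $x_0\in S$ and $B=B(x_0,r)$. We claim that $\lambda_1(B)\leq1$. Suppose not. Then $u_B\leq\Lambda_d$ by \eqref{dirLam}, and the function $w=h-u_B$ satisfies
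\[
Lw\leq0\ \mbox{ in }B,\qquad w\leq K,\qquad w(x_0)\geq\eps\Lambda_d/2 .
\]
Let $m(\tau)$ be the maximum of $w_+$ on $\overline B(x_0,\tau)$, and let $\rho=2\sqrt{d\Lambda_d}$. For $\rho\leq\tau\leq r$ and $|y-x_0|\leq\tau-\rho$, consider
\[
\Psi(x)=m(\tau)\,\rho^{-2}\bigl(|x-y|^2+2d\,u_B(x)\bigr).
\]
We have $L\Psi=m(\tau)\rho^{-2}V|x-y|^2\geq0$ in $B(y,\rho)$, and $\Psi\geq m(\tau)\geq w$ on its boundary. By the maximum principle, $w(y)\leq\Psi(y)\leq m(\tau)/2$. Thus $m(\tau-\rho)\leq m(\tau)/2$, and iteration gives $w(x_0)\leq2^{-\lfloor r/\rho\rfloor}K$. For large $A$ this is less than $\eps\Lambda_d/2$, which proves the claim.

\step{Step II: the cubes near the contact set.}
Let $x_1,\dots,x_k$ be a maximal family of points of $S$ at mutual distances at least $2r$. The balls $B(x_i,r)$ are disjoint, so $k\leq n(1)$ by Step I and the min-max principle. The balls $B(x_i,2r)$ cover $S$, and the union of the balls $B(x_i,4r)$ contains every cube at distance at most $r$ from $S$. Consequently,
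\begin{equation}\label{near}
|S|+\Card\{Q\in\F:\ \dist(Q,S)\leq r\}\leq Cr^d\,n(1).
\end{equation}

\step{Step III: the cubes far from the contact set.}
We strengthen \eqref{vint} by an exponential weight, in the manner of Agmon estimates. Mollifying $(\dist(\cdot,S)-2)_+$ at scale $1$, we obtain a smooth function $\theta$ which vanishes near $S$ and satisfies
\[
\theta\geq\dist(\cdot,S)-3,\qquad|\nabla\theta|\leq1,\qquad|\Delta\theta|\leq C .
\]
Let $\chi=e^{\sigma\theta}$, where $\sigma=\sigma(d)>0$ is so small that $|\nabla\chi|^2/\chi+\Delta\chi\leq\chi/(4K)$. Using $Lh=1-b$ and $V\geq0$, we compute
\begin{align*}
L(\chi\sqrt h)&\geq\chi\Bigl(\frac{1-b}{2\sqrt h}+\frac{|\nabla h|^2}{4h^{3/2}}\Bigr)-\frac{\nabla h\cdot\nabla\chi}{\sqrt h}-\sqrt h\,\Delta\chi\\
&\geq\frac{(1-b)\chi}{2\sqrt h}-\sqrt h\,\Bigl(\frac{|\nabla\chi|^2}\chi+\Delta\chi\Bigr).
\end{align*}
The last expression is nonnegative on $S$, and is at least $\chi/(4\sqrt K)$ off $S$. Since $\int v\,L(\chi\sqrt h)=\int b\chi\sqrt h\leq\sqrt K\,|S|$, it follows that
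\begin{equation}\label{agmon}
\int_{\Omega\setminus S}v\,\chi\leq4K|S| .
\end{equation}

Let $Q\in\F$ satisfy $\dist(Q,S)>r$. It contains a point $x_Q$ with $v(x_Q)\geq K'-K\geq\eps/2$. In the ball $B(x_Q,1)$ we have $\Delta v=Vv\geq0$ and $\chi\geq e^{\sigma(r-4)}$. By the mean value inequality,
\[
\int_{B(x_Q,1)}v\,\chi\geq c\,\eps\,e^{\sigma r}\geq c,
\]
provided that $\sigma A\geq1$. These balls have bounded overlap, so by \eqref{agmon} there are at most $C|S|$ such cubes. Together with \eqref{near}, this proves \eqref{goal}, and hence \eqref{low}.

\step{Step IV: optimality.}
Let $a<1$, and take $V\equiv1$ and $1<\mu<1/a$. Then $N_u(a\mu)=N_W(a\mu)=0$, whereas $n(\mu)\to\infty$ as $R_0\to\infty$. So the first inequality in \eqref{false} fails.

Let $\Lambda<\Lambda_d$. Choose $R_0$ and $V$ with $\lambda_1\max u>\Lambda$, and then $\mu$ with $\Lambda/\max u<\mu<\lambda_1$. Then $N(\mu)=0$, while $N_u(\mu/\Lambda)$ and $N_W(\mu/\Lambda)$ are positive. By periodic repetition, this happens on arbitrarily large tori.
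\end{proof}

\section{The Weyl law for the effective potential}\label{S4}

\begin{proof}[Proof of Theorem~\ref{t3}]
We normalize $\mu=1$.

\step{Step I: comparison with the operator \eqref{eff}.}
Cap the landscape at height $K=1+\delta$ with $\delta=1/30$, and retain the notation of Section~\ref{S2}. Everywhere, $\omega\leq K\delta+K=K^2$. Off $S$ we have $\omega=h^2(1-1/h)_+\leq K^2(1-1/u)_+$, and on $S$ we have $1-1/u\geq\delta/K$. Since $K^3/\delta<34$,
\begin{equation}\label{omega}
\omega\leq34\Bigl(1-\frac1u\Bigr)_+ .
\end{equation}

Let $H_0=\{g\in H:\int\omega g=0\}$, so that $\dim H_0\geq n(1)-1$. For $g\in H_0$, let $\Phi_g$ be the solution of $-\Delta\Phi_g=\omega g$ with mean zero. We apply \eqref{key1} to $\varphi=\omega g$, for which $\|\varphi\|^2\leq K^2M(g)$. By \eqref{JM},
\[
M(g)^2\leq M(g)\bigl(13\|\nabla\Phi_g\|^2+12\delta K^2M(g)\bigr).
\]
As $12\delta K^2<0.43$, we obtain
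\[
0<M(g)\leq23\,\|\nabla\Phi_g\|^2\qquad\mbox{for }g\in H_0\setminus\{0\}.
\]
In particular, the linear map $g\mapsto\Phi_g$ is injective. If $F=\Phi_g+c$ with $c\in\RR$, then
\[
\|\nabla F\|^2=\int\omega gF\leq M(g)^{1/2}\Bigl(\int\omega F^2\Bigr)^{1/2}\leq\|\nabla F\|\Bigl(23\int\omega F^2\Bigr)^{1/2}.
\]
With \eqref{omega}, this gives
\begin{equation}\label{neg}
\|\nabla F\|^2\leq800\int\Bigl(1-\frac1u\Bigr)_+F^2 .
\end{equation}
Such functions $F$ form a space of dimension $\dim H_0+1\geq n(1)$. By \eqref{neg}, the Rayleigh quotient of \eqref{eff} is at most $1$ on this space. The min-max principle gives the first assertion.

\step{Step II: the upper bound in \eqref{weyl}.}
Let $d\geq3$. The Cwikel--Lieb--Rozenblum inequality \cite[Theorem XIII.12]{ReS} states that, for $0\leq U\in L^{d/2}(\RR^d)$, the operator $-\Delta-U$ on $\RR^d$ has at most $C_d\int_{\RR^d}U^{d/2}$ negative eigenvalues.

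Identify $\Omega$ with a cube in $\RR^d$ and extend $\Phi_g$ periodically. Let $\zeta$ be a cutoff function equal to $1$ on $\Omega$ and supported in the concentric triple cube, with $0\leq\zeta\leq1$ and $|\nabla\zeta|\leq C/R_0$. Since $\Phi_g$ has mean zero, the Poincar\'e inequality and \eqref{neg} give, for $g\in H_0\setminus\{0\}$,
\[
\int_{\RR^d}|\nabla(\zeta\Phi_g)|^2\leq C\|\nabla\Phi_g\|^2<\int_{\RR^d}U\,(\zeta\Phi_g)^2,\qquad U:=C'\Bigl(1-\frac1u\Bigr)_+\one_\Omega,
\]
with dimensional constants $C$ and $C'$. Hence $n(1)-1\leq\dim H_0\leq C_d\int_{\RR^d} U^{d/2}$, as required.

\step{Step III: the lower bound in \eqref{weyl}.}
For $0<\eps<1$, the set $\{1-\Lambda_d/u>\eps\}$ is contained in $\{u\geq(1+\eps)\Lambda_d\}$. It is therefore covered by the cubes counted in \eqref{low}, whose sidelength is less than $2\sqrt{2\Lambda_d}$. By Theorem~\ref{t2},
\begin{align*}
\int\Bigl(1-\frac{\Lambda_d}u\Bigr)_+^{d/2}&=\frac d2\int_0^1\eps^{d/2-1}\,\bigl|\{1-\Lambda_d/u>\eps\}\bigr|\,d\eps\\
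&\leq C\,n(1)\int_0^1\eps^{d/2-1}\log^d(2/\eps)\,d\eps .
\end{align*}
The last integral is finite for every $d\geq1$, and the left-hand side is a dimensional multiple of $|\Omega|\,N_W(1/\Lambda_d)$.

\step{Step IV: dimensions one and two.}
Let $d\leq2$ and $0<\eps\leq1/2$. The operator $-\Delta-\eps\one_{B(0,1)}$ on $\RR^d$ has a negative eigenvalue \cite{S1}, so its quadratic form is negative on some compactly supported function. Take $V=1-\eps\sum_{i=1}^m\one_{B(x_i,1)}$, with the points $x_i$ far apart on a large torus. Then $n(1)\geq m$. On the other hand,
\[
0\leq u-1=L^{-1}(1-V)\leq\eps\sum_{i=1}^m\bigl(-\Delta+\tfrac12\bigr)^{-1}\one_{B(x_i,1)} .
\]
Each summand decays exponentially away from $x_i$, and $s\mapsto s^{d/2}$ is subadditive. Hence $\int(1-1/u)_+^{d/2}\leq Cm\,\eps^{d/2}$. For small $\eps$ and large $m$ this rules out the upper bound in \eqref{weyl}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
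Compactly supported functions are dense in the form domain. By the min-max principle and monotone convergence, all three quantities are increasing limits of the corresponding ones for the sets $D'$. So we may assume that $D$ is bounded and smooth and that $V\in L^1(D)$, and use the operators $L_j$ from \eqref{limit}.

Let $0<\mu'<\mu$. For large $j$, the operator $L_j$ has at most $n_D(\mu)$ eigenvalues in $(-\infty,\mu']$. Since $u_j\geq u_D$, the first inequality in \eqref{weyl} gives
\[
c_d\int_D\Bigl(\mu'-\frac{\Lambda_d}{u_D}\Bigr)_+^{d/2}\leq n_D(\mu),
\]
and we let $\mu'\to\mu$.

For $d\geq3$, the second inequality in \eqref{weyl} and dominated convergence give
\[
n_D(\mu)\leq1+C_d\lim_{j\to\infty}\int_\Omega\Bigl(\mu-\frac1{u_j}\Bigr)_+^{d/2}=1+C_d\int_D\Bigl(\mu-\frac1{u_D}\Bigr)_+^{d/2}.
\]
To remove the term $1$, apply this estimate to the union of $m$ translates of $(D,V)$ with disjoint closures, divide by $m$, and let $m\to\infty$.
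\end{proof}

\end{document}
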